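\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{A short proof of the large time behavior of solutions\\
of the heat equation with inverse square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=-\Delta+V$ be a nonnegative Schr\"odinger operator on $\R^N$, $N\ge2$, with a radial inverse square potential.
Ishige and Mukai determined the large time behavior of $e^{-tL}\varphi$ for $\varphi\in L^2(\R^N,e^{|x|^2/4}\,dx)$.
We derive all of their theorems from one estimate for the variance of a solution with respect to a backward Gaussian.
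The proof treats the subcritical, logarithmic and null-critical cases together,
and it needs no heat kernel bounds, supersolutions or spherical harmonics.
\end{abstract}

\section{Introduction}
Fix $N\ge2$ and a Schr\"odinger operator $L:=-\Delta+V(|x|)$ on $L^2(\R^N)$.
This paper concerns the behavior as $t\to\infty$ of the solution $u=e^{-tL}\varphi$ of
\begin{equation}\label{eq:1.1}
\partial_tu-\Delta u+V(|x|)u=0\quad\mbox{in}\quad\R^N\times(0,\infty),
\qquad u(\cdot,0)=\varphi.
\end{equation}
Put $\lambda_*:=-(N-2)^2/4$. Our hypothesis on the potential is
$$
(V)\qquad\left\{
\begin{array}{ll}
{\rm(i)} & V\in C((0,\infty));\vspace{3pt}\\
{\rm(ii)} & r^2V(r)=\lambda_1+o(r^\theta)\ \mbox{as}\ r\to0,\quad
r^2V(r)=\lambda_2+o(r^{-\theta})\ \mbox{as}\ r\to\infty,\\
 & \mbox{where $\lambda_1,\lambda_2\ge\lambda_*$ and $\theta>0$};\vspace{3pt}\\
{\rm(iii)} & \mbox{$L$ is nonnegative as a form on $C_0^\infty(\R^N\setminus\{0\})$}.
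\end{array}\right.
$$
The operator $L$ is called subcritical if, for each $Q\in C_0(\R^N)$, the operator $L-\epsilon Q$ is still nonnegative for small $\epsilon>0$.
Otherwise it is called critical.
Let $A^-(\lambda)\le A^+(\lambda)$ be the roots of $A(A+N-2)=\lambda$.
As in \cite{IM}, we consider three cases:
$$
\begin{array}{l}
{\rm(S)}:\ \mbox{$L$ is subcritical, $\lambda_2>\lambda_*$};\qquad
{\rm(S_*)}:\ \mbox{$L$ is subcritical, $\lambda_2=\lambda_*$};\vspace{3pt}\\
{\rm(C)}:\ \mbox{$L$ is critical, $A^-(\lambda_2)>-N/2$}.
\end{array}
$$
Set $A:=A^+(\lambda_2)$ in cases (S) and ($\rm S_*$), and $A:=A^-(\lambda_2)$ in case (C). Then $d:=N+2A>0$.
By \cite[Theorem~1.1]{IKO}, the equation
\begin{equation}\tag{O}
(r^{N-1}U')'=r^{N-1}V(r)U\quad\mbox{in}\quad(0,\infty)
\end{equation}
has a unique solution $U$ with $U(r)\sim r^{A^+(\lambda_1)}$ as $r\to0$.
This solution is positive, and there is $c_*>0$ such that, as $r\to\infty$,
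\begin{equation}\label{eq:1.2}
U(r)\sim c_*r^A\quad\mbox{in cases (S) and (C)},\qquad
U(r)\sim c_*r^A\log r\quad\mbox{in case ($\rm S_*$)}.
\end{equation}
Here $\sim$ means that the ratio tends to $1$. To state the three cases together, we put
$$
\Lambda(t):=\left\{\begin{array}{ll}
1 & \mbox{in cases (S) and (C)},\vspace{2pt}\\
\frac12\log(2+t) & \mbox{in case ($\rm S_*$)},
\end{array}\right.
\qquad
\kappa:=2^d\pi^{\frac N2}\frac{\Gamma(d/2)}{\Gamma(N/2)}.
$$

The link between positive harmonic functions and the decay of $e^{-tL}$ goes back to Simon~\cite{S}.
For the exact Hardy potential, asymptotic profiles were found by V\'azquez and Zuazua~\cite{VZ}; see also \cite{O} and \cite{Pi}.
For general $V$, Ishige and Mukai~\cite{IM} obtained the theorems stated below,
assuming in addition that $V\in C^1$ and $\sup_{r\ge1}|r^3V'(r)|<\infty$.
These theorems were applied to hot spots in \cite{IKM}.
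The proof in \cite{IM}, which is the only one we know in this generality, treats radial solutions first.
It combines the Gaussian bound for the heat kernel in \cite[Theorem~1.3]{IKO},
regularity theory for $A_2$ weights, supersolutions, the spectrum of a limiting operator
and iterated energy estimates on a moving interval.
Case~($\rm S_*$) needs a separate argument, and general solutions are then expanded in spherical harmonics.
\vspace{3pt}

Our purpose is to give a proof which uses none of these tools.
Let $d\mu:=U(|x|)^2\,dx$ and
\begin{equation}\label{eq:1.3}
g_\tau(x):=\frac{e^{-|x|^2/4\tau}}{Z(\tau)},\qquad
Z(\tau):=\int_{\R^N}e^{-|x|^2/4\tau}\,d\mu,\qquad\tau>0.
\end{equation}
We show that the variance of $u(\cdot,T-\tau)/U$ with respect to $g_\tau\,d\mu$
decays like a power of $\tau/T$ as $\tau$ decreases, while the mean hardly moves if $T$ is large (Proposition~\ref{P:3.1}).
This follows from one differentiation and an elementary Poincar\'e inequality.
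The estimate is uniform down to $\tau=0$, and so it can be used twice.
For fixed $\tau$, its dual form is the convergence of $u$ in the weighted $L^2$ space.
For $\tau$ comparable to $|x|^2$, it gives the behavior of $u/U$ at a point $x$ arbitrarily close to the singularity.
Besides the above facts on $U$, which are needed to state the theorems,
we quote only the spectral theorem, the Poincar\'e inequality on an annulus
and interior estimates for the heat equation with a $C^1$ drift.

Several ingredients have predecessors.
Division by $U$ is the usual ground state transform (see \cite{DS}, \cite{IKO} and \cite{IM}).
The work closest in method is that of Ca\~nizo, G\'arriz and Quir\'os~\cite{CGQ} on exterior domains.
Their ``transient equilibria'' are the analogues of $g_\tau\,d\mu$,
and they use them forward in time, together with logarithmic Sobolev inequalities and known kernel bounds.
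Moving equilibria also appear in \cite{BDS} and \cite{HS}.
Differentiating a variance along a backward kernel is a familiar device for Markov semigroups~\cite{BGL},
and backward Gaussians are used to study local behavior in \cite{Po} and, for inverse square potentials, in \cite{FP}.
Our contribution is the estimate on all scales and its use in place of heat kernel bounds.

\subsection{Radial solutions}
Throughout the paper we assume $(V)$ and one of (S), ($\rm S_*$) and (C).
We write $X:=L^2(\R^N,e^{|x|^2/4}\,dx)$, $u_*:=u/U$ and $\varphi_*:=\varphi/U$.
For radial $\varphi\in X$, set
$$
c_d:=[2^{d-1}\Gamma(d/2)]^{-\frac12},\qquad
m(\varphi):=\frac{c_d}{c_*}\int_0^\infty\varphi(r)U(r)r^{N-1}\,dr,
$$
and let $Y:=L^2((0,\infty),\xi^{d-1}e^{\xi^2/4}\,d\xi)$.
The next two theorems contain \cite[Theorems~1.1--1.3]{IM}.

\begin{theorem}\label{T:1.1}
Let $\varphi\in X$ be radial, let $K\subset(0,\infty)$ be compact, and put
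$$
w(\xi,s):=(1+t)^{\frac d2}r^{-A}u(r,t),\qquad\xi=(1+t)^{-\frac12}r,\quad s=\log(1+t).
$$
\begin{itemize}
\item[{\rm(a)}] $\Lambda(t)\|w(s)\|_Y\le C\|w(0)\|_Y$ for $s>0$, where $C$ does not depend on $\varphi$.
\item[{\rm(b)}] $\Lambda(t)w(\xi,s)\to m(\varphi)c_de^{-\xi^2/4}$ in $Y\cap C^2(K)$ as $s\to\infty$.
\item[{\rm(c)}] If $m(\varphi)=0$, then $\Lambda(t)\left(\|w(s)\|_Y+\|w(s)\|_{C^2(K)}\right)=O(e^{-s})$ as $s\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T:1.2}
Let $\varphi\in X$ be radial.
\begin{itemize}
\item[{\rm(a)}] $\partial_t^ju_*\in C([0,\infty)\times(0,\infty))$ for $j=0,1,2,\dots$.
\item[{\rm(b)}] As $t\to\infty$,
$$
t^{\frac d2}\Lambda(t)^2u_*(0,t)\to\frac{c_d}{c_*}m(\varphi),\qquad
t^{\frac d2+1}\Lambda(t)^2(\partial_tu_*)(0,t)\to-\frac{dc_d}{2c_*}m(\varphi).
$$
\item[{\rm(c)}] With $\nu(r):=r^{N-1}U(r)^2$, put
$$
G(r,t):=u_*(r,t)-u_*(0,t)-(\partial_tu_*)(0,t)\int_0^r\frac1{\nu(\rho)}\int_0^\rho\nu(\zeta)\,d\zeta\,d\rho.
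$$
For any $R>0$ and $t_0>0$ there is $C>0$ such that
$$
|(\partial_r^\ell G)(r,t)|\le Ct^{-\frac d2-2}\Lambda(t)^{-2}r^{4-\ell}\|\varphi\|_X
$$
whenever $\ell\in\{0,1,2\}$, $0\le r\le R(1+t)^{1/2}$ and $t\ge t_0$.
\end{itemize}
\end{theorem}

\subsection{Nonradial solutions}
The main theorem requires no symmetry of $\varphi$. It contains \cite[Theorem~1.4]{IM}.

\begin{theorem}\label{T:1.3}
Let $\varphi\in X$ and $M(\varphi):=(c_*\kappa)^{-1}\int_{\R^N}\varphi(x)U(|x|)\,dx$.
\begin{itemize}
\item[{\rm(a)}] Let $\tau=t$ or $\tau=1+t$, and let $K\subset\R^N\setminus\{0\}$ be compact. Then
$$
\lim_{t\to\infty}\tau^{\frac{N+A}2}\Lambda(t)\,u(\tau^{\frac12}y,t)=M(\varphi)|y|^Ae^{-\frac{|y|^2}4}
\quad\mbox{in}\quad X\cap C^2(K).
$$
\item[{\rm(b)}] For any $R>0$,
$$
\lim_{t\to\infty}t^{\frac d2}\Lambda(t)^2\,\frac{u(x,t)}{U(|x|)}=c_*^{-1}M(\varphi)
\quad\mbox{uniformly for}\quad0<|x|\le R.
$$
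\end{itemize}
\end{theorem}
Its proof also gives \cite[Corollary~1.1]{IM}, in a uniform form.

\begin{corollary}\label{C:1.1}
Let $p$ be the integral kernel of $e^{-tL}$. For any $R>0$,
$$
\lim_{t\to\infty}t^{\frac d2}\Lambda(t)^2\frac{p(x,y,t)}{U(|x|)U(|y|)}=\frac1{c_*^2\kappa}
\quad\mbox{uniformly for}\quad0<|x|,|y|\le R.
$$
\end{corollary}
At the origin these quotients are understood as limits, so the uniformity covers that point too.
\vspace{3pt}

Section~2 fixes the notion of solution and proves the Poincar\'e inequality.
Section~3 contains the variance estimate and its two consequences.
Theorem~\ref{T:1.3} and Corollary~\ref{C:1.1} are proved in Section~4.
The radial theorems play no part in that proof, and we deduce them in Section~5.

\section{Preliminaries}
All functions are real valued, and integrals without a domain are over $\R^N$.
Constants $C$ may depend on $N$, $V$ and fixed parameters such as $R$, $K$ and $j$,
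but not on the space and time variables or on the data.
We write $f\asymp h$ if $C^{-1}h\le f\le Ch$.

\subsection{Definition of the solution}
Let $\|\cdot\|$ be the norm of $L^2(\mu)$, and let $H^1(\mu)$ be the completion of $C_0^\infty(\R^N)$
under $(\|f\|^2+\|\nabla f\|^2)^{1/2}$.
Let $L_*=-U^{-2}{\rm div}\,(U^2\nabla\,\cdot\,)$ be the self-adjoint operator of the form $\|\nabla f\|^2$ on $H^1(\mu)$,
and set $P_t:=e^{-tL_*}$.
As in \cite[Section~2.1]{IM}, the solution of \eqref{eq:1.1} is defined by $u_*(t)=P_t\varphi_*$.
The spectral theorem gives
\begin{equation}\label{eq:2.1}
\|P_tf\|\le\|f\|,\qquad\|L_*^jP_tf\|\le Ct^{-j}\|f\|,\qquad t>0,\ j=1,2,\dots.
\end{equation}
We also use the following classical energy inequality (see \cite{A} and \cite{G}).

\begin{lemma}\label{L:2.1}
For $f\in L^2(\mu)$, $k>0$ and $t>0$,
$$
\int(P_tf)^2e^{\frac{|x|^2}{k+2t}}\,d\mu\le\int f^2e^{\frac{|x|^2}k}\,d\mu.
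$$
\end{lemma}
{\bf Proof.}
Let $v:=P_tf$ and $\phi:=\min\{|x|^2,n\}/(k+2t)$. Then
$$
\frac d{dt}\int v^2e^\phi\,d\mu
=\int\left(v^2\partial_t\phi-2|\nabla v|^2-2v\nabla v\cdot\nabla\phi\right)e^\phi\,d\mu
\le\int v^2\left(\partial_t\phi+\tfrac12|\nabla\phi|^2\right)e^\phi\,d\mu\le0.
$$
Integrate in time and let $n\to\infty$. $\Box$

\subsection{Preliminary lemmas}
Set
$$
\sigma(r):=r^NU(r)^2,\qquad b(r):=\frac{r\sigma'(r)}{\sigma(r)},\qquad
U_R(r):=\frac{U(Rr)}{U(R)},\qquad\alpha:=\frac{\min\{1,d\}}4.
$$
One may think of $b(r)$ as the dimension of $\mu$ at scale $r$.

\begin{lemma}\label{L:2.2}
{\rm(i)} $U_R\to r^A$ in $C^2_{\rm loc}((0,\infty))$ as $R\to\infty$.
The functions $b$ and $rb'$ are bounded, and $b$ has limits at $0$ and at $\infty$.
\newline
{\rm(ii)} With $\beta:=\sup|b|$,
\begin{equation}\label{eq:2.2}
C^{-1}\left(\frac{r_2}{r_1}\right)^{3\alpha}\le\frac{\sigma(r_2)}{\sigma(r_1)}\le\left(\frac{r_2}{r_1}\right)^\beta,
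\qquad0<r_1\le r_2.
\end{equation}
{\rm(iii)} $Z$ is increasing, $Z(2\tau)\asymp Z(\tau)\asymp\sigma(\sqrt\tau)$ for all $\tau>0$, and
\begin{equation}\label{eq:2.3}
Z(\tau)\sim\kappa\sigma(\sqrt\tau)\sim\kappa c_*^2\tau^{\frac d2}\Lambda(\tau)^2\quad\mbox{as}\quad\tau\to\infty.
\end{equation}
\end{lemma}
{\bf Proof.}
Let $h_R:=U_R-r^A$. As $R\to\infty$, we have $h_R\to0$ locally uniformly by \eqref{eq:1.2}.
The same holds for $(r^{N-1}h_R')'$ by (O), because $R^2V(Rr)\to\lambda_2r^{-2}$ locally uniformly.
By the mean value theorem, $h_R\to0$ in $C^2_{\rm loc}$.
In the same way $U_R\to r^{A^+(\lambda_1)}$ in $C^2_{\rm loc}$ as $R\to0$. Since
$$
b(R)=N+2U_R'(1),\qquad Rb'(R)=2\left[U_R'(1)+U_R''(1)-U_R'(1)^2\right],
$$
we obtain (i), with $b(\infty)=d$ and $b(0)=N+2A^+(\lambda_1)\ge2$.
In particular $b\ge3\alpha$ outside a compact subinterval of $(0,\infty)$,
and integrating $(\log\sigma)'=b/r$ gives (ii). Finally,
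$$
\frac{Z(\tau)}{\sigma(\sqrt\tau)}=|{\bf S}^{N-1}|\int_0^\infty\frac{\sigma(\sqrt\tau r)}{\sigma(\sqrt\tau)}e^{-\frac{r^2}4}\frac{dr}r.
$$
The quotient in the integrand tends to $r^d$ as $\tau\to\infty$.
By \eqref{eq:2.2} it is at least $C^{-1}$ for $r\ge1$, and
\begin{equation}\label{eq:2.4}
\frac{\sigma(\sqrt\tau r)}{\sigma(\sqrt\tau)}=r^NU_{\sqrt\tau}(r)^2\le C(r^{3\alpha}+r^\beta),\qquad r,\tau>0.
\end{equation}
Since $|{\bf S}^{N-1}|\int_0^\infty r^{d-1}e^{-r^2/4}\,dr=\kappa$, assertion (iii) follows by dominated convergence.
$\Box$\vspace{5pt}

Away from the origin, $v(x,t)=P_tf(x)$ is a classical solution of
$\partial_tv=\Delta v+(b(|x|)-N)|x|^{-2}x\cdot\nabla v$.
Hence, for $\rho>0$ and $k\in\R$, the function $z(y,s):=v(\rho y,t+\rho^2s)-k$ solves the same equation with $b(\rho|y|)$ in place of $b(|x|)$.
By Lemma~\ref{L:2.2}~(i), the drift is bounded in $C^1$ on each open annulus $\Omega\Subset\R^N\setminus\{0\}$, uniformly in $\rho$.
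So the interior $L^2$--$L^\infty$ and Schauder estimates (\cite[Chapters~III and IV]{LSU}) give
\begin{equation}\label{eq:2.5}
\|z(\cdot,0)\|_{C^{2,1/2}(K)}\le C\sup_{-s_0<s\le0}\|z(\cdot,s)\|_{L^2(\Omega)}
\end{equation}
for compact $K\subset\Omega$ and $0<s_0\le t/\rho^2$.
Here $C$ depends on $K$, $\Omega$ and $s_0$, but not on $\rho$, $t$, $k$ or $f$.
\vspace{3pt}

We turn to the Gaussians \eqref{eq:1.3}. Define
$$
\av f\tau:=\int fg_\tau\,d\mu,\qquad
\|f\|_\tau:=\av{f^2}\tau^{\frac12},\qquad
\|f\|_{\tau,*}:=\left(\int f^2g_\tau^{-1}\,d\mu\right)^{\frac12}.
$$
Since $g_\tau\le Z(\tau)^{-1}$ and $\av1\tau=1$,
\begin{equation}\label{eq:2.6}
\|f\|_\tau\le Z(\tau)^{-\frac12}\|f\|,\qquad
\|f\|\le Z(\tau)^{-\frac12}\|f\|_{\tau,*},\qquad
\int|f|\,d\mu\le\|f\|_{\tau,*}.
\end{equation}
In the coordinates $x=\sqrt\tau\,r\omega$, $\omega\in{\bf S}^{N-1}$, we have
$$
g_\tau\,d\mu=\gamma_\tau(r)\,dr\,d\omega,\qquad
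\gamma_\tau(r):=\frac{\sigma(\sqrt\tau r)}{Z(\tau)\,r}e^{-\frac{r^2}4}.
$$
Let $W(r):=r^\alpha+r^{-\alpha}\ge1$ and $W_\tau(x):=W(|x|/\sqrt\tau)$.
By \eqref{eq:2.4} and Lemma~\ref{L:2.2}~(iii),
\begin{equation}\label{eq:2.7}
\av{W_\tau}\tau\le\|W_\tau\|_\tau\le C,\qquad\tau>0.
\end{equation}
The next lemma shows that $g_\tau$ is almost a solution, both for small and for large $\tau$.

\begin{lemma}\label{L:2.3}
Let $q_\tau(x):=\frac12\left(b(|x|)-\av b\tau\right)$. Then
\begin{equation}\label{eq:2.8}
\tau(\partial_\tau g_\tau+L_*g_\tau)=q_\tau g_\tau,\qquad
\av{q_\tau}\tau=0,\qquad
|q_\tau|\le\min\{\beta,\epsilon(\tau)W_\tau\},
\end{equation}
where $\epsilon(\tau)$ is bounded and tends to $0$ as $\tau\to0$ and as $\tau\to\infty$.
\end{lemma}
{\bf Proof.}
Since $U^{-2}{\rm div}\,(U^2x)=b$, we have
$$
L_*g_\tau=\left(\frac b{2\tau}-\frac{|x|^2}{4\tau^2}\right)g_\tau,\qquad
\partial_\tau g_\tau=\left(\frac{|x|^2}{4\tau^2}-\frac{Z'(\tau)}{Z(\tau)}\right)g_\tau.
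$$
Differentiating $Z(\tau)=|{\bf S}^{N-1}|\int_0^\infty\sigma(\sqrt\tau r)e^{-r^2/4}r^{-1}\,dr$ gives $2\tau Z'/Z=\av b\tau$.
This proves the first identity. The second one and $|q_\tau|\le\beta$ are clear. Set
$$
\epsilon_0(\tau):=\sup_{r>0}\frac{|b(\sqrt\tau r)-b(\sqrt\tau)|}{W(r)}\le2\beta.
$$
At both ends of $(0,\infty)$, $b$ has a limit and $W$ tends to $\infty$. Hence $\epsilon_0$ tends to $0$ at both ends.
By \eqref{eq:2.7}, $2|q_\tau|\le\epsilon_0(\tau)(W_\tau+\av{W_\tau}\tau)\le C\epsilon_0(\tau)W_\tau$.
$\Box$\vspace{5pt}

No boundary term arises at the origin when $L_*g_\tau$ is integrated by parts. More precisely,
\begin{equation}\label{eq:2.9}
\int\nabla(v^k)\cdot\nabla g_\tau\,d\mu=\int v^kL_*g_\tau\,d\mu,\qquad v\in H^1(\mu),\ k=1,2.
\end{equation}
For $v\in C_0^\infty(\R^N)$ this holds because the flux through $\{|x|=r\}$ is $O(\sigma(r))=o(1)$ as $r\to0$.
The general case follows by density, as $\nabla g_\tau$ and $L_*g_\tau$ belong to $L^2(\mu)\cap L^\infty$.

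We end this section with the Poincar\'e inequality.
It rests on a Hardy inequality along rays, in the spirit of Muckenhoupt~\cite{M}; compare also Bobkov~\cite{B}.

\begin{lemma}\label{L:2.4}
There is $C_0>0$ such that, for all $\tau>0$ and $f\in H^1(\mu)$,
$$
\av{W_\tau(f-\av f\tau)^2}\tau\le C_0\,\tau\av{|\nabla f|^2}\tau.
$$
\end{lemma}
{\bf Proof.}
Write $\gamma=\gamma_\tau$. By Lemma~\ref{L:2.2}, $\gamma\asymp1$ on $[1,2]$. We claim that
\begin{equation}\label{eq:2.10}
\int_0^rW\gamma\,d\zeta\le C\gamma(r)\quad\mbox{if}\quad r\le2,\qquad
\int_r^\infty W\gamma\,d\zeta\le C\gamma(r)\quad\mbox{if}\quad r\ge1.
\end{equation}
If $\zeta\le r\le2$, then \eqref{eq:2.2} gives $(W\gamma)(\zeta)\le C\zeta^{-\alpha}(\zeta/r)^{3\alpha-1}\gamma(r)$.
The integral of this bound over $(0,r)$ is $Cr^{1-\alpha}\gamma(r)$.
If $r\ge1$ and $\zeta\ge0$, then \eqref{eq:2.2} gives
$(W\gamma)(r+\zeta)\le2r(1+\zeta)^{\beta+1}e^{-r\zeta/2}\gamma(r)$.
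The integral of this bound over $\zeta>0$ is at most $C\gamma(r)$. This proves \eqref{eq:2.10}.

Let $a\in[1,2]$, and let $h$ be a bounded $C^1$ function on $(0,\infty)$ with $h(a)=0$.
Since $h(r)^2=2\int_a^rhh'\,d\zeta$, Fubini's theorem and \eqref{eq:2.10} yield
$\int_0^\infty h^2W\gamma\,dr\le C\int_0^\infty|hh'|\gamma\,dr$.
By the Cauchy--Schwarz inequality and $W\ge1$,
$$
\int_0^\infty h^2W\gamma\,dr\le C\int_0^\infty(h')^2\gamma\,dr.
$$
By density and Fatou's lemma we may assume $f\in C_0^\infty(\R^N)$. Put $\tilde f(y):=f(\sqrt\tau y)$.
Apply the last inequality to $h(r)=\tilde f(r\omega)-\tilde f(a\omega)$ and integrate over $\omega\in{\bf S}^{N-1}$ and $a\in[1,2]$.
Using \eqref{eq:2.7}, we obtain for any $k\in\R$
$$
\av{W_\tau(f-k)^2}\tau\le C\tau\av{|\nabla f|^2}\tau+C\int_{\{1<|y|<2\}}(\tilde f-k)^2\,dy.
$$
Let $k$ be the mean of $\tilde f$ over this annulus, which is connected since $N\ge2$.
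By the usual Poincar\'e inequality and $\gamma\asymp1$ on $[1,2]$, the last term is at most $C\tau\av{|\nabla f|^2}\tau$.
Finally, \eqref{eq:2.7} and $(\av f\tau-k)^2\le\av{(f-k)^2}\tau$ allow us to replace $k$ by $\av f\tau$.
$\Box$

\section{A priori estimates of solutions}
The following proposition is the main step of the paper.

\begin{proposition}\label{P:3.1}
There are $c>0$, $C>0$ and a bounded function $\eta\ge0$ on $(0,\infty)$, with $\eta(T)\to0$ as $T\to\infty$, such that
\begin{equation}\label{eq:3.1}
\|P_{T-a}f-\av fT\|_a\le\delta(a,T)\|f\|_T,\qquad
\delta(a,T):=C\left(\frac aT\right)^c+\eta(T),
\end{equation}
for all $0<a\le T$ and $f\in L^2(\mu)$.
\end{proposition}
{\bf Proof.}
For $0<\tau\le T$, set
$$
v:=P_{T-\tau}f,\qquad\bar v(\tau):=\av v\tau,\qquad E(\tau):=\av{(v-\bar v)^2}\tau.
$$
The map $\tau\mapsto v$ is continuous on $(0,T]$ and $C^1$ on $(0,T)$ with values in $L^2(\mu)$, and $\partial_\tau v=L_*v$.
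The map $\tau\mapsto g_\tau$ is $C^1$ with values in $L^2(\mu)\cap L^\infty$.
Hence \eqref{eq:2.8} and \eqref{eq:2.9} give
$$
\tau\frac d{d\tau}\av v\tau=\av{q_\tau v}\tau,\qquad
\tau\frac d{d\tau}\av{v^2}\tau=2\tau\av{|\nabla v|^2}\tau+\av{q_\tau v^2}\tau.
$$
Since $\av{q_\tau}\tau=0$, these identities can be written as
\begin{equation}\label{eq:3.2}
\tau\bar v'=\av{q_\tau(v-\bar v)}\tau,\qquad
\tau E'=2\tau\av{|\nabla v|^2}\tau+\av{q_\tau(v-\bar v)^2}\tau.
\end{equation}

Let $c:=1/(2C_0)$, and choose a compact interval $J\subset(0,\infty)$ outside which $\epsilon(\tau)\le2c$.
For $\tau\notin J$, Lemmas~\ref{L:2.3} and \ref{L:2.4} imply
$$
\tau E'\ge(4c-\epsilon(\tau))\av{W_\tau(v-\bar v)^2}\tau\ge2cE.
$$
For $\tau\in J$ we still have $\tau E'\ge-\beta E$.
As $\int_Jd\tau/\tau<\infty$, Gronwall's inequality gives
\begin{equation}\label{eq:3.3}
E(\tau)\le C\left(\frac\tau T\right)^{2c}E(T)\le C\left(\frac\tau T\right)^{2c}\|f\|_T^2.
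\end{equation}
Next, $\tau|\bar v'|\le C\epsilon(\tau)E(\tau)^{1/2}$ by \eqref{eq:2.7}, \eqref{eq:2.8} and \eqref{eq:3.2}. Therefore
\begin{equation}\label{eq:3.4}
|\bar v(a)-\av fT|\le\eta(T)\|f\|_T,\qquad\eta(T):=C\int_0^1\epsilon(T\zeta)\zeta^{c-1}\,d\zeta.
\end{equation}
The function $\eta$ is bounded, and it tends to $0$ as $T\to\infty$ by dominated convergence.
Now \eqref{eq:3.1} follows from \eqref{eq:3.3} and \eqref{eq:3.4}.
$\Box$\vspace{5pt}

We record the dual form and the pointwise form of \eqref{eq:3.1}.

\begin{lemma}\label{L:3.1}
If $0<a\le T$ and $\|\psi\|_{a,*}<\infty$, then
$$
\left\|P_{T-a}\psi-\Big(\int\psi\,d\mu\Big)g_T\right\|_{T,*}\le\delta(a,T)\|\psi\|_{a,*}.
$$
\end{lemma}
{\bf Proof.}
Let $h$ be the function inside the norm on the left. Since $P_{T-a}$ is symmetric, for $f\in L^2(\mu)$ we have
$$
\int hf\,d\mu=\int\psi\left(P_{T-a}f-\av fT\right)d\mu\le\delta(a,T)\|\psi\|_{a,*}\|f\|_T.
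$$
Take $f=hg_T^{-1}\chi_{\{|x|<n\}}$ and let $n\to\infty$. $\Box$

\begin{lemma}\label{L:3.2}
Let $R>0$, $f\in L^2(\mu)$, $t>0$ and $0<|x|\le R\sqrt t$. Put $T:=t+|x|^2$. Then
\begin{align}
\label{eq:3.5}
|P_tf(x)-\av fT|&\le C\delta(2|x|^2,T)Z(t)^{-\frac12}\|f\|,\\
\label{eq:3.6}
|\partial_t^jP_tf(x)|&\le Ct^{-j}Z(t)^{-\frac12}\|f\|,\qquad j=0,1,2,\dots.
\end{align}
\end{lemma}
{\bf Proof.}
Let $\rho:=|x|$, $s_0:=\min\{1,R^{-2}\}$, $\Omega:=\{1/2<|y|<2\}$ and
$z(y,s):=(P_{t+\rho^2s}f)(\rho y)-\av fT$.
If $-s_0<s\le0$, then $0<t+\rho^2s=T-a$ with $\rho^2\le a\le2\rho^2$.
By Lemma~\ref{L:2.2}, $g_aU^2\asymp\rho^{-N}$ on $\rho\Omega$. Thus
$$
\|z(\cdot,s)\|_{L^2(\Omega)}\le C\|P_{T-a}f-\av fT\|_a\le C\delta(2\rho^2,T)\|f\|_T.
$$
Now \eqref{eq:2.5} and \eqref{eq:2.6} give \eqref{eq:3.5}.
Since $\delta(2\rho^2,T)\le C$ and $|\av fT|\le Z(t)^{-1/2}\|f\|$, we obtain \eqref{eq:3.6} for $j=0$.
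For $j\ge1$, apply this case to $\partial_t^jP_tf=P_{t/2}[(-L_*)^jP_{t/2}f]$ and use \eqref{eq:2.1}.
$\Box$

\section{Proof of Theorem~\ref{T:1.3}}
From now on we normalize $\|\varphi\|_X=1$ and write $I:=\int\varphi_*\,d\mu=c_*\kappa M(\varphi)$.
Then $|I|\le\|\varphi_*\|_{1,*}=Z(1)^{1/2}$. Lemma~\ref{L:3.1} with $a=1$ gives
\begin{equation}\label{eq:4.1}
\lim_{t\to\infty}\|u_*(t)-Ig_\tau\|_{\tau,*}=0
\end{equation}
for $\tau=1+t$. Since $\|g_\tau\|_{\tau,*}=1$, the same lemma and \eqref{eq:2.6} also give
\begin{equation}\label{eq:4.2}
Z(1+t)^{\frac12}\|u_*(t)\|\le\|u_*(t)\|_{1+t,*}\le C,\qquad t\ge0.
\end{equation}

\noindent{\bf Proof of Theorem~\ref{T:1.3}~(a).}
We first check \eqref{eq:4.1} for $\tau=t$.
Lemma~\ref{L:2.1} with $k=4$ shows that $\|u_*(2)\|_{2,*}<\infty$.
By Lemma~\ref{L:3.1} with $a=2$, $T=t$ and $\psi=u_*(2)$, there is a constant $I'$ such that $\|u_*(t)-I'g_t\|_{t,*}\to0$.
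By \eqref{eq:2.6}, $\int u_*(t)\,d\mu$ tends both to $I$ and to $I'$, so $I'=I$.

For either choice of $\tau$, set
$$
\tilde u(y,t):=\frac{Z(\tau)}{U(\sqrt\tau)}u(\sqrt\tau y,t)=U_{\sqrt\tau}(|y|)\,Z(\tau)u_*(\sqrt\tau y,t).
$$
A change of variables gives
$$
\left\|\tilde u(t)-IU_{\sqrt\tau}(|y|)e^{-\frac{|y|^2}4}\right\|_X^2
=\frac{Z(\tau)}{\sigma(\sqrt\tau)}\|u_*(t)-Ig_\tau\|_{\tau,*}^2\to0.
$$
By \eqref{eq:2.4} and dominated convergence, $U_{\sqrt\tau}(|y|)e^{-|y|^2/4}\to|y|^Ae^{-|y|^2/4}$ in $X$.
Hence $\tilde u(t)\to I|y|^Ae^{-|y|^2/4}$ in $X$.

Next let $t\ge1$, and apply \eqref{eq:2.5} with $s_0=1/4$ to $z(y,s):=Z(\tau)u_*(\sqrt\tau y,t+\tau s)$ on an annulus $\Omega\supset K$.
Here $t+\tau s\ge t/2$, and $U^2\asymp\tau^{-N/2}Z(\tau)$ on $\sqrt\tau\,\Omega$. So
\begin{equation}\label{eq:4.3}
\|Z(\tau)u_*(\sqrt\tau\,\cdot\,,t)\|_{C^{2,1/2}(K)}\le CZ(t)^{\frac12}\|u_*(t/2)\|,
\end{equation}
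and the right-hand side is bounded by \eqref{eq:4.2}.
We may take $K$ to be a closed annulus.
By Lemma~\ref{L:2.2}~(i) and the Ascoli--Arzel\`a theorem, $\tilde u(t)$ then converges in $C^2(K)$ as well.
Since $Z(\tau)/U(\sqrt\tau)\sim c_*\kappa\,\tau^{(N+A)/2}\Lambda(t)$, assertion (a) follows.
$\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T:1.3}~(b) and Corollary~\ref{C:1.1}.}
Let $x\ne0$. By \eqref{eq:3.6} there is $k_{x,t}\in L^2(\mu)$ such that $P_tf(x)=\int k_{x,t}f\,d\mu$ for all $f\in L^2(\mu)$.
In other words, $k_{x,t}(y)=p(x,y,t)/[U(|x|)U(|y|)]$.
The semigroup property and the symmetry of $P_t$ give $k_{x,2t}=P_tk_{x,t}$, and so
\begin{equation}\label{eq:4.4}
u_*(x,2t)=\int k_{x,t}\,u_*(t)\,d\mu,\qquad
\frac{p(x,y,2t)}{U(|x|)U(|y|)}=\int k_{x,t}\,k_{y,t}\,d\mu.
\end{equation}
Let $t\to\infty$. By \eqref{eq:3.5}, \eqref{eq:4.1} and \eqref{eq:2.6}, uniformly for $0<|x|\le R$,
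$$
\|k_{x,t}-g_{t+|x|^2}\|=o\big(Z(t)^{-\frac12}\big),\qquad
\|u_*(t)-Ig_{t+1}\|=o\big(Z(t)^{-\frac12}\big).
$$
For $T,T'\in[t,t+R^2+1]$ we have $\|g_T\|\le Z(t)^{-1/2}$, and \eqref{eq:2.3} gives, uniformly in $T$ and $T'$,
$$
\int g_Tg_{T'}\,d\mu=\frac{Z\big(TT'/(T+T')\big)}{Z(T)Z(T')}\sim\frac{2^{-d/2}}{Z(t)}\sim\frac1{Z(2t)}.
$$
Thus the two quantities in \eqref{eq:4.4} equal $(I+o(1))/Z(2t)$ and $(1+o(1))/Z(2t)$, uniformly for $0<|x|,|y|\le R$.
In view of \eqref{eq:2.3}, both assertions follow.
$\Box$

\section{Large time behavior of radial solutions}
Recall that $\nu(r)=\sigma(r)/r$, and define
$$
{\cal J}h(r):=\int_0^r\frac1{\nu(\rho)}\int_0^\rho h(\zeta)\nu(\zeta)\,d\zeta\,d\rho.
$$
By \eqref{eq:2.2}, $\int_0^r\nu\,d\zeta\le Cr\nu(r)$. Also $({\cal J}h)''=h-(b-1)r^{-1}({\cal J}h)'$.
Consequently, if $h$ is continuous and $|h(r)|\le Br^k$ on $(0,r_0]$ with $k\ge0$, then
\begin{equation}\label{eq:5.1}
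|\partial_r^\ell{\cal J}h(r)|\le CBr^{k+2-\ell}\quad\mbox{on}\quad(0,r_0],\qquad\ell=0,1,2,
\end{equation}
where $C$ is independent of $r_0$.
The next identity appears in \cite[Proposition~3.1]{IM}. We derive it from \eqref{eq:3.6}.

\begin{lemma}\label{L:5.1}
Let $f\in L^2(\mu)$ be radial and $v(\cdot,t):=P_tf$.
For $j=0,1,2,\dots$, the function $\partial_t^jv$ is continuous on $[0,\infty)\times(0,\infty)$, and
\begin{equation}\label{eq:5.2}
(\partial_t^jv)(r,t)=(\partial_t^jv)(0,t)+{\cal J}[\partial_t^{j+1}v(\cdot,t)](r).
\end{equation}
\end{lemma}
{\bf Proof.}
The function $v_j:=\partial_t^jv$ is radial and $L_*v_j=-v_{j+1}$.
Test this equation with $\phi(|x|)$, where $\phi\in C_0^\infty([0,\infty))$ is constant near $0$.
As $\phi'$ is an arbitrary element of $C_0^\infty((0,\infty))$, we get $\nu\,\partial_rv_j=\int_0^rv_{j+1}\nu\,d\zeta$.
By \eqref{eq:3.6}, $\partial_rv_j=O(r)$ as $r\to0$, locally uniformly in $t>0$.
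Hence each $v_j(r,\cdot)$ converges locally uniformly as $r\to0$, and its limit is the $j$-th derivative of $v(0,\cdot)$.
One more integration in $r$ gives \eqref{eq:5.2}.
$\Box$\vspace{5pt}

For radial $\varphi$ we have $M(\varphi)=c_dm(\varphi)$, because $\kappa=|{\bf S}^{N-1}|c_d^{-2}$.
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T:1.2}.}
Assertion (a) is contained in Lemma~\ref{L:5.1}.
Applying \eqref{eq:3.6} at time $t/2$ to $f=u_*(t/2)$ and using \eqref{eq:4.2}, we find for each $R>0$
\begin{equation}\label{eq:5.3}
|(\partial_t^ju_*)(r,t)|\le Ct^{-j}Z(t)^{-1},\qquad0\le r\le R\sqrt t.
\end{equation}
By \eqref{eq:5.2} with $j=0$ and $j=1$, we have $G={\cal J}{\cal J}[\partial_t^2u_*]$.
So (c) follows from \eqref{eq:2.3}, \eqref{eq:5.3} and two applications of \eqref{eq:5.1}.

The first limit in (b) follows from Theorem~\ref{T:1.3}~(b).
It shows that $\phi_t(\lambda):=Z(t)u_*(0,\lambda t)$ tends to $I\lambda^{-d/2}$ for $1\le\lambda\le2$.
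By \eqref{eq:5.3}, $|\phi_t''|\le C$ on $[1,2]$, and hence
$$
\left|\phi_t'(1)-h^{-1}[\phi_t(1+h)-\phi_t(1)]\right|\le Ch,\qquad0<h\le1.
$$
Letting $t\to\infty$ and then $h\to0$, we obtain $tZ(t)(\partial_tu_*)(0,t)\to-dI/2$.
This is the second limit in (b).
$\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T:1.1}.}
Let $\tau=1+t$ and $H(t):=\int u_*(t)^2e^{|x|^2/4\tau}\,d\mu$. Then
\begin{equation}\label{eq:5.4}
w(\xi,s)=\xi^{-A}\tau^{\frac{N+A}2}u(\sqrt\tau\xi,t),\qquad
\Lambda(t)^2\|w(s)\|_Y^2=\frac{\tau^{d/2}\Lambda(t)^2}{|{\bf S}^{N-1}|}H(t)\asymp Z(\tau)H(t).
\end{equation}
Since $Z(\tau)H(t)=\|u_*(t)\|_{\tau,*}^2$, assertion (a) follows from \eqref{eq:4.2}.
Assertion (b) is Theorem~\ref{T:1.3}~(a) for radial data.

To prove (c), assume $I=0$ and let $t\ge1$. Let $f$ be radial with $\|f\|=1$.
We use \eqref{eq:3.6}, \eqref{eq:5.1} and \eqref{eq:5.2} if $|x|\le\sqrt t$, and \eqref{eq:3.6} at the origin if $|x|>\sqrt t$. This gives
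$$
|P_tf(x)-P_tf(0)|\le Ct^{-1}Z(t)^{-\frac12}|x|^2+|P_tf(x)|\chi_{\{|x|>\sqrt t\}}.
$$
Moreover $\int|x|^2|\varphi_*|\,d\mu\le C$ and $\|\varphi_*\chi_{\{|x|>\sqrt t\}}\|\le e^{-t/8}$.
Since $I=0$, we have $\int u_*(t)f\,d\mu=\int\varphi_*[P_tf-P_tf(0)]\,d\mu$. Taking the supremum over $f$, we conclude that
\begin{equation}\label{eq:5.5}
\|u_*(t)\|\le Ct^{-1}Z(t)^{-\frac12}+e^{-\frac t8}\le Ct^{-1}Z(t)^{-\frac12}.
\end{equation}
Together with \eqref{eq:4.3} and Lemma~\ref{L:2.2}~(i), this proves the bound in $C^2(K)$.

It remains to insert the Gaussian weight in \eqref{eq:5.5}. We use a simple form of an iteration of Grigor'yan~\cite{G}.
Lemma~\ref{L:2.1}, applied on $(t/2,t)$ with $k=4+2t$, gives
$\int u_*(t)^2e^{|x|^2/(4+3t)}\,d\mu\le H(t/2)$.
Also $(4+3t)^{-1}-(4+4t)^{-1}\ge(56t)^{-1}$ for $t\ge1$.
Splitting the integral $H(t)$ at $|x|=R\sqrt t$, we obtain
$$
H(t)\le e^{R^2/4}\|u_*(t)\|^2+e^{-R^2/56}H(t/2).
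$$
Set $h(t):=t^2Z(t)H(t)$. By \eqref{eq:5.5} and $Z(t)\asymp Z(t/2)$, we can fix $R$ so large that
$h(t)\le C+\frac12h(t/2)$ for $t\ge1$.
By \eqref{eq:4.2}, $h$ is bounded on $[1/2,1]$, and therefore it is bounded on $[1,\infty)$.
By \eqref{eq:5.4} this means $\Lambda(t)\|w(s)\|_Y=O(t^{-1})=O(e^{-s})$, and (c) is proved.
$\Box$

\end{document}
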